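\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}

\title{Domain algebras of positive semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a \emph{positive semigroup} on a von Neumann algebra $\M$ we mean a semigroup $\phi=\{\phi_t:t\ge0\}$ of normal positive linear contractions, with $\phi_0=\mathrm{id}$, whose orbits are $\sigma$-weakly continuous. It is a \emph{$CP$-semigroup} if $\M=\B(H)$ with $H$ separable and the maps are unital and completely positive. Write $\D$ for the domain of the generator. Arveson proved that for a $CP$-semigroup
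\[
\A=\{A\in\D: A^*A\in\D,\ AA^*\in\D\}
\]
is a $*$-algebra, called the domain algebra.

We remove complete positivity from this theorem. For every positive semigroup, $\A$ is the union of the $*$-algebras in $\D$, and its span is the largest Jordan $*$-algebra in $\D$. If the Schwarz inequality holds for $\phi_t$ up to an error $O(t)$, then $\A$ is itself an algebra. No larger order of error can be allowed.

We also determine which von Neumann algebras $\N\subseteq\B(H)$ arise from $CP$-semigroups. $\N$ is a domain algebra if and only if the finite type I summand of $\N'$ has dimension at most one. $\N$ is the strong closure of a domain algebra if and only if a certain finite-dimensional summand of $\N$ satisfies an explicit condition on multiplicities. In particular, every $\N$ with no nonzero central projection of finite rank is such a closure.
\end{abstract}

\maketitle

\section{Basic properties of $\A$ and $\J$}

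Throughout this section $\phi$ is a positive semigroup on $\M$, in the sense of the abstract; it need not be unital. Its domain $\D$ is the self-adjoint linear space of those $A\in\M$ for which $t^{-1}(\phi_t(A)-A)$ has a $\sigma$-weak limit as $t\to0+$. The symbol $O(\cdot)$ always refers to the operator norm. We begin with a standard fact about dual semigroups; for $CP$-semigroups it is contained in Lemma 1 of \cite{Arv}.

\begin{lemma}\label{dom}
For $A\in\M$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A\in\D$;
\item[(ii)] $\sup_{t>0}t^{-1}\|\phi_t(A)-A\|<\infty$;
\item[(iii)] $\liminf_{t\to0+}t^{-1}\|\phi_t(A)-A\|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (ii) implies (iii), and (i) implies (iii) by uniform boundedness. Assume (iii), and let $T$ be a $\sigma$-weak cluster point of a bounded sequence $t_n^{-1}(\phi_{t_n}(A)-A)$ with $t_n\to0$. The predual semigroup is weakly continuous, hence strongly continuous, so it has a densely defined generator $L_*$. For $\rho$ in the domain of $L_*$ we have $\rho(T)=(L_*\rho)(A)$. Replacing $\rho$ by $\rho\circ\phi_s$ gives $\frac{d}{ds}\rho(\phi_s(A))=\rho(\phi_s(T))$. Hence $\phi_t(A)-A=\int_0^t\phi_s(T)\,ds$, which yields (i) and (ii).
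\end{proof}

\begin{definition}
Put $X\circ Y=\frac12(XY+YX)$ and $\Gamma_t(X)=\phi_t(X^*X)-\phi_t(X)^*\phi_t(X)$, and let
\[
\A=\{X\in\D: X^*X\in\D,\ XX^*\in\D\},\qquad \J=\{X\in\D: X^*\circ X\in\D\}.
\]
The \emph{Schwarz defect} $\delta(t)$ is the least $\delta\ge0$ such that $\Gamma_t(X)\ge-\delta\|X\|^2\one$ for all $X\in\M$.
\end{definition}

Thus $\delta(t)=0$ exactly when $\phi_t$ is a Schwarz map, as it is whenever it is $2$-positive. For self-adjoint $A,B$ we also write
\[
\Gamma_t(A,B)=\phi_t(A\circ B)-\phi_t(A)\circ\phi_t(B).
\]

\begin{lemma}\label{gam}
For self-adjoint $A,B\in\M$ one has $\Gamma_t(A)\ge0$ and
\[
\|\Gamma_t(A,B)\|^2\le\|\Gamma_t(A)\|\,\|\Gamma_t(B)\|,\qquad
\|\Gamma_t(A^2)\|\le4\|A\|^2\|\Gamma_t(A)\|.
\]
\end{lemma}

\begin{proof}
A positive map on a commutative $C^*$-algebra is completely positive. By Stinespring's theorem \cite{Sti}, the restriction of $\phi_t$ to $C^*(\one,A)$ therefore has the form $V^*\pi(\cdot)V$, with $\pi$ a unital representation and $\|V\|\le1$. Put $S=(\one-VV^*)^{1/2}$. For $X\in C^*(\one,A)$ we have
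\[
\Gamma_t(X)=(S\pi(X)V)^*(S\pi(X)V).
\]
This gives Kadison's inequality $\Gamma_t(A)\ge0$. The identity
\[
S\pi(A^2)V=(S\pi(A)V)\,V^*\pi(A)V+S\pi(A)S\,(S\pi(A)V)
\]
gives $\|S\pi(A^2)V\|\le2\|A\|\,\|S\pi(A)V\|$, which is the last assertion.

For each state $\rho$, the symmetric real bilinear form $\rho(\Gamma_t(\cdot,\cdot))$ is positive semidefinite. Since $\Gamma_t(A,B)$ is self-adjoint, the remaining assertion follows from the Cauchy--Schwarz inequality on taking the supremum over $\rho$.
\end{proof}

A \emph{Jordan $*$-algebra} is a self-adjoint linear space closed under $\circ$. Subalgebras are not required to contain $\one$.

\begin{theorem}\label{A}
Let $\phi$ be a positive semigroup on a von Neumann algebra.
\begin{enumerate}
\item[(i)] $\J$ is the largest Jordan $*$-algebra contained in $\D$, and it is spanned by $\A$.
\item[(ii)] If $\mathcal S=\mathcal S^*\subseteq\D$ and $XY\in\D$ for all $X,Y\in\mathcal S$, then the algebra generated by $\mathcal S$ lies in $\D$. Moreover, $\A$ is the union of the $*$-algebras contained in $\D$.
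\item[(iii)] If $\liminf_{t\to0+}\delta(t)/t<\infty$, then $\A=\J$, and this set is a $*$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $X\in\D$ then $\phi_t(X)=X+O(t)$, so
\begin{equation}\label{basic}
\phi_t(X^*X)-X^*X=\Gamma_t(X)+O(t).
\end{equation}
Write $X=A+iB$ with $A,B\in\D$ self-adjoint. Then
\begin{equation}\label{par}
\Gamma_t(X)+\Gamma_t(X^*)=2\Gamma_t(A)+2\Gamma_t(B).
\end{equation}
By \eqref{basic} and Lemma \ref{dom}, $X\in\J$ iff the left side is $O(t)$. Both terms on the right are positive, so this happens iff $A,B\in\J$.

Hence $\J=\J_h+i\J_h$, where $\J_h$ is the set of self-adjoint $A\in\D$ with $\Gamma_t(A)=O(t)$. By Lemma \ref{gam}, $A\mapsto\|\Gamma_t(A)\|^{1/2}$ is a seminorm on the self-adjoint operators, so $\J_h$ is a real vector space. If $A\in\J_h$, then $A^2\in\D$ by the definition of $\J$, and $\Gamma_t(A^2)=O(t)$ by Lemma \ref{gam}. Thus $\J_h$ is closed under squaring, and $\J$ is a Jordan $*$-algebra. It plainly contains every other one in $\D$, and $\J_h\subseteq\A\subseteq\J$.

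(ii) We may assume that $\mathcal S$ is a linear space. Clearly $\mathcal S\subseteq\J$. Note that $\J$ is closed under the operation $XYX=2X\circ(X\circ Y)-X^2\circ Y$. Let $A,B\in\mathcal S$ be self-adjoint. The self-adjoint operator $C=i(AB-BA)$ is in $\D$ by hypothesis, and
\[
C^2=AB^2A+BA^2B-2A\circ(BAB)\in\J\subseteq\D.
\]
So $C\in\J$, and therefore $AB=A\circ B-\frac i2C\in\J$.

Thus all words of length at most two in $\mathcal S$ lie in $\J$. A longer word is a product $XYZ$ of three nonempty words, and
\[
XYZ=(XY)\circ Z+(YZ)\circ X-(ZX)\circ Y.
\]
The six words on the right are shorter, so by induction every word lies in $\J$.

Every $*$-algebra in $\D$ is contained in $\A$. Conversely, if $X\in\A$ then $X^2$ and $X^{*2}$ lie in $\J$ by (i), so the preceding applies to $\mathcal S=\{X,X^*\}$.

(iii) Let $X\in\J$. We have
\[
-\delta(t)\|X\|^2\one\le\Gamma_t(X)\le\Gamma_t(X)+\Gamma_t(X^*)+\delta(t)\|X\|^2\one,
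\]
and $\Gamma_t(X)+\Gamma_t(X^*)=O(t)$. Hence $\liminf t^{-1}\|\Gamma_t(X)\|<\infty$, and $X^*X\in\D$ by \eqref{basic} and Lemma \ref{dom}. The same holds for $X^*$, so $\A=\J$. As this set is a self-adjoint linear space, polarization shows that the product of any two of its elements lies in $\D$. By (ii), the $*$-algebra it generates is contained in $\A$.
\end{proof}

\begin{corollary}
For a positive semigroup the following are equivalent: {\rm(a)} $\A$ is closed under addition; {\rm(b)} $\A=\J$; {\rm(c)} $\A$ is an algebra; {\rm(d)} $\D$ contains a largest $*$-algebra.
\end{corollary}

\begin{proof}
Since $\A$ is closed under scalar multiplication, (a) implies (b) by part (i). That (b) implies (c) was shown in the proof of (iii), and (c) trivially implies (a). By part (ii), (c) and (d) are equivalent.
\end{proof}

\begin{remarks}
Theorem A of \cite{Arv} states that $\A$ is a $*$-algebra when $\phi$ is a $CP$-semigroup. Its proof uses a Leibniz estimate in a Stinespring dilation of $\phi_t$ on all of $\B(H)$. The last inequality of Lemma \ref{gam} is what survives of that estimate for positive maps.

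The division into a Jordan statement for positive maps and an associative one for Schwarz maps is modelled on the Korovkin theorems of Priestley \cite{Pri}, Robertson \cite{Rob}, and Limaye and Namboodiri \cite{LN}, which concern convergence without a rate. The use of the form $\Gamma_t(A,B)$ is familiar from the theory of multiplicative domains (see \cite{Sto}), and the Jordan identities above are classical.
\end{remarks}

\section{Examples}

From now on $H$ is separable. We construct two families of semigroups on $\B(H)$. The first shows that the rate in Theorem \ref{A}(iii) is optimal, and the second confines $\A$ to a prescribed von Neumann algebra. Both come from an integral equation of the kind used to construct minimal semigroups \cite{Dav}.

Let $P_1,P_2,\dots$ be mutually orthogonal projections with sum $P$, and let $\lambda_k\ge1$. Let $\Theta_k:\B(H)\to P_k\B(H)P_k$ be normal positive maps such that
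\begin{equation}\label{data}
\Theta_k(\one)=P_k,\qquad\|\Theta_k(P)\|\le\tfrac12 .
\end{equation}
Put $C_t=\one-P+\sum_ke^{-\lambda_kt/2}P_k$, and for $X\in\B(H)$ consider the equation
\begin{equation}\label{inteq}
f(t)=C_tXC_t+\sum_k\lambda_k\int_0^te^{-\lambda_k(t-s)}\Theta_k(f(s))\,ds,\qquad t\ge0.
\end{equation}

\begin{lemma}\label{jump}
Equation \eqref{inteq} has a unique $\sigma$-weakly continuous solution, and $\phi_t(X)=f(t)$ defines a unital positive semigroup. It is a $CP$-semigroup if every $\Theta_k$ is completely positive. For self-adjoint $X$ put $\Delta_k(X)=\|\Theta_k(X)-XP_k\|$.
\begin{enumerate}
\item[(i)] If $\sum_k\lambda_k\Delta_k(X)<\infty$, then $X\in\D$.
\item[(ii)] If $X\in\D$, then $\sup_k\lambda_k^{1/2}\Delta_k(X)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\tau>0$ and consider the Banach space of $\sigma$-weakly continuous functions $[0,\tau]\to\B(H)$ with the supremum norm. Write $(Kf)(t)$ for the sum in \eqref{inteq}. Its terms lie in orthogonal corners and have norm at most $\|f\|$. So the sum converges $\sigma$-weakly, uniformly in $t$, and $K$ is a contraction on this space.

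The values of $Kf$ lie in $P\B(H)P$, where each $\Theta_k$ has norm at most $\frac12$ by \eqref{data}. Hence $\|K^n\|\le2^{1-n}$ for $n\ge1$, and $\|(1-K)^{-1}\|\le3$. The unique solution is thus $f=\sum_{n\ge0}K^nf_0$, where $f_0(t)=C_tXC_t$.

By induction and monotone convergence, each map $X\mapsto(K^nf_0)(t)$ is positive and normal, and it is completely positive if the $\Theta_k$ are. The series converges in norm, so $\phi_t$ has the same properties. For $X=\one$ the constant function $\one$ is a solution, so $\phi_t$ is unital. Since $C_tYC_t=e^{-\lambda_kt}Y$ for $Y\in P_k\B(H)P_k$, the function $t\mapsto f(t+u)$ solves \eqref{inteq} with $f(u)$ in place of $X$. This gives the semigroup law.

Now let $X=X^*$ and $g(t)=\phi_t(X)-X$. Then $(1-K)g=r$, where
\[
r(t)=C_tXC_t-X+\sum_k(1-e^{-\lambda_kt})\Theta_k(X).
\]
On every interval $[0,\tau]$ we have $\|g\|\le3\|r\|$ and $\|r\|\le2\|g\|$. So $X\in\D$ iff $r(t)=O(t)$.

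To prove (i), rewrite $r$ as
\[
r(t)=[C_t,X]C_t+\sum_k(1-e^{-\lambda_kt})(\Theta_k(X)-XP_k).
\]
Because $\Theta_k(X)$ is self-adjoint, $\|[P_k,X]\|\le2\Delta_k(X)$. Hence $\|[C_t,X]\|\le t\sum_k\lambda_k\Delta_k(X)$, and the second term obeys the same bound.

To prove (ii), multiply the first formula for $r(t)$ by $P_k$ on the right. This gives
\[
\Delta_k(X)\le\|r(t)\|+2e^{-\lambda_kt/2}\|X\|,
\]
and it remains to take $t=\lambda_k^{-1/2}$.
\end{proof}

\begin{theorem}\label{Bthm}
Let $\omega$ be a nonnegative function with $\omega(t)/t\to\infty$ as $t\to0+$. For infinite-dimensional $H$ there are a unital positive semigroup $\phi$ and a $CP$-semigroup $\psi$ on $\B(H)$ with the following properties:
\begin{enumerate}
\item[(i)] $\|\phi_t-\psi_t\|\le\omega(t)$ for all small $t>0$;
\item[(ii)] the set $\A$ of $\phi$ is strongly dense in $\B(H)$, but it is closed under neither addition nor multiplication.
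\end{enumerate}
\end{theorem}

\begin{proof}
Choose $t_k\in(0,1]$ so that $\omega(t)\ge2kt$ for $0<t\le t_k$, and set $\lambda_k=k/t_k$. Let $H=\ell^2\otimes\CC^2$, and let $W_j:\CC^2\to H$ be the isometry $\xi\mapsto e_j\otimes\xi$. Writing $m^T$ for the transpose of $m\in M_2$, put $\theta_k(m)=(1-t_k)m+t_km^T$ and
\[
P_k=W_{2k}W_{2k}^*,\qquad \Theta_k(X)=W_{2k}\,\theta_k(W_{2k-1}^*XW_{2k-1})\,W_{2k}^*.
\]
Then \eqref{data} holds. Equation \eqref{inteq} shows that $\Theta_k(f(s))=\Theta_k(X)$ for all $s$, so
\[
\phi_t(X)=C_tXC_t+\sum_k(1-e^{-\lambda_kt})\Theta_k(X).
\]
Define $\psi$ in the same way, with the identity map in place of $\theta_k$. Then
\[
\|\phi_t-\psi_t\|\le\sup_k2t_k(1-e^{-\lambda_kt})\le\sup_k2\min(t_k,kt).
\]
Let $0<t\le t_1$. If $t\le t_k$ then $2kt\le\omega(t)$, and otherwise $2t_k<2t\le\omega(t)$. This proves (i).

By Lemma \ref{jump}(i), $\D$ contains the $*$-algebra of matrices with finitely many nonzero entries, so $\A$ is strongly dense. For $m\in M_2$,
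\[
\sup_{t>0}\frac1t\|\phi_t(\one\otimes m)-\one\otimes m\|
=\sup_k\,t_k\lambda_k\|m^T-m\|=\sup_k\,k\|m^T-m\|.
\]
Thus $\one\otimes m\in\D$ iff $m=m^T$. If $a,b$ are noncommuting real symmetric matrices, then $\one\otimes a$ and $\one\otimes b$ lie in $\A$, while their product is not even in $\D$. By the corollary of Theorem \ref{A}, $\A$ is not closed under addition either.
\end{proof}

The Schwarz defect of this semigroup is at most $3\|\phi_t-\psi_t\|$. Applying Theorem \ref{Bthm} to $\omega/3$ and combining it with Theorem \ref{A}, we obtain an exact threshold: \emph{a bound $\delta(t)\le\omega(t)$ near $t=0$ forces $\A$ to be an algebra if and only if $\liminf_{t\to0+}\omega(t)/t<\infty$.}

We turn to the second family. As in the examples of Arveson \cite{Arv} and Holevo \cite{Hol}, the idea is to make membership in $\A$ force equality in a Schwarz inequality. In their examples the inequality is that of a state. Here it is that of the maps $\Theta_k$, in the limit $k\to\infty$.

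\begin{proposition}\label{sand}
Let $\N\subseteq\B(H)$ be a von Neumann algebra, and let $Z$ be a central projection of $\N$, possibly zero, with $Z\B(H)Z\subseteq\N$. Let $P_1,P_2,\dots$ be mutually orthogonal projections in $\B(H)$ with sum $P$. Suppose that for each $k$ there are operators $V_{k0},\dots,V_{km_k}$, with $1\le m_k\le2^{k+1}$, such that
\begin{equation}\label{V}
V_{kj}^*V_{kj}=P_k\quad(0\le j\le m_k),\qquad PV_{k0}=0,\qquad\sum_{j=1}^{m_k}V_{kj}V_{kj}^*=\one-Z.
\end{equation}
Then there is a $CP$-semigroup whose domain algebra is contained in $\N$ and contains every self-adjoint $B\in\N$ satisfying
\begin{equation}\label{comm}
\max_j\|[B,V_{kj}]\|=O(2^{-9k})\qquad(k\to\infty).
\end{equation}
\end{proposition}

\begin{proof}
Choose unitaries $U_1=\one,U_2,U_3,\dots$ that generate $\N'$. Apply Lemma \ref{jump} with $\lambda_k=2^{8k}$ and
\[
\Theta_k(X)=\frac12V_{k0}^*XV_{k0}+\sum_{j=1}^{m_k}\sum_{n=1}^\infty\frac{1}{2^{n+1}m_k}V_{kj}^*U_n^*XU_nV_{kj}.
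\]
These maps are normal and completely positive, and \eqref{data} follows from \eqref{V}.

For self-adjoint $B\in\N$, the operator $\Theta_k(B)-P_kB$ is a convex combination of the operators $V_{kj}^*[B,V_{kj}]$, and its norm is $\Delta_k(B)$. If $B$ satisfies \eqref{comm}, then so does $B^2$. By Lemma \ref{jump}(i) both lie in $\D$, so $B\in\A$.

To prove $\A\subseteq\N$ it suffices to consider a self-adjoint $X\in\A$. Put $G_k=\Theta_k(X)$. By Lemma \ref{jump}(ii), applied to $X$ and $X^2$, both $G_k^2$ and $\Theta_k(X^2)$ equal $P_kX^2P_k+O(2^{-4k})$.

The map $\Theta_k$ has the form $\sum_iw_iT_i^*(\cdot)T_i$, with $w_i>0$, $\sum_iw_i=1$ and $T_i^*T_i=P_k$. Expanding, we find
\[
\sum_iw_i(XT_i-T_iG_k)^*(XT_i-T_iG_k)=\Theta_k(X^2)-G_k^2=O(2^{-4k}).
\]
Each term on the left is positive. Looking at the term with $T_i=U_nV_{kj}$, we obtain, for fixed $n$,
\[
\max_{1\le j\le m_k}\|U_n^*XU_nV_{kj}-V_{kj}G_k\|=O(2^{-3k/2}).
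\]
Multiply on the right by $V_{kj}^*$ and sum over $j$. Since $m_k\le2^{k+1}$, this gives
\[
U_n^*XU_n(\one-Z)=\lim_{k\to\infty}\sum_{j=1}^{m_k}V_{kj}G_kV_{kj}^*
\]
in norm. The right side is self-adjoint and does not depend on $n$. Taking $n=1$, we see that $X$ commutes with $Z$, so $XZ\in Z\B(H)Z\subseteq\N$. Since $U_n$ commutes with $Z$, independence of $n$ shows that $X(\one-Z)$ commutes with every $U_n$, and so belongs to $\N$. Hence $X\in\N$.
\end{proof}

\section{Corners of the domain algebra}

We now show that $\A$ has a property not shared by arbitrary $*$-algebras: along with certain projections $Q$, it must contain the entire corner cut out by $Q$. For a positive semigroup $\phi$ on $\M$ and $s>0$, let
\[
\alpha_s(X)=\frac1s\int_0^s\phi_u(X)\,du .
\]
This is a normal positive contraction, $\alpha_s(X)\to X$ $\sigma$-weakly as $s\to0$, and
\begin{equation}\label{avg}
\|\alpha_s(\phi_t(X)-X)\|\le\frac{2t}{s}\|X\|.
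\end{equation}

\begin{proposition}\label{corner}
Let $\phi$ be a positive semigroup on $\M$, and let $Q\in\D$ be a projection. If some $\alpha_s$ is bounded below on $Q\M Q$, then $Q\M Q\subseteq\A$. This is always the case when $Q\M Q$ is finite-dimensional.
\end{proposition}

\begin{proof}
Choose $c,\kappa>0$ with $\|\phi_t(Q)-Q\|\le ct$ and $\|\alpha_s(X)\|\ge\kappa\|X\|$ for $X\in Q\M Q$. Let $\epsilon(t)\le2$ be the supremum of $\|\phi_t(A)-A\|$ over all self-adjoint contractions $A\in Q\M Q$.

Fix such an $A$, and put $Y=\phi_t(A)-A$ and $T=Y-Q\circ Y$. We have $\|\Gamma_t(A)\|\le3\epsilon(t)$ and $\|\Gamma_t(Q)\|\le3ct$. Since $Q\circ A=A$,
\[
T=\Gamma_t(Q,A)+(\phi_t(Q)-Q)\circ\phi_t(A).
\]
Lemma \ref{gam} therefore gives $\|T\|\le3\sqrt{ct\,\epsilon(t)}+ct$.

The identity $Y-QYQ=2T-(\one-Q)T(\one-Q)$ shows that $\|Y-QYQ\|\le3\|T\|$. By \eqref{avg},
\[
\kappa\|QYQ\|\le\|\alpha_s(QYQ)\|\le 2t/s+3\|T\|.
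\]
Combining these estimates and taking the supremum over $A$, we find a constant $M$, independent of $t$, with
\[
\epsilon(t)\le Mt+M\sqrt{t\,\epsilon(t)}\le Mt+\tfrac12M^2t+\tfrac12\epsilon(t).
\]
So $\epsilon(t)=O(t)$. Thus the $*$-algebra $Q\M Q$ lies in $\D$, and hence in $\A$.

If $Q\M Q$ is finite-dimensional, then the maps $X\mapsto Q\alpha_s(X)Q$ on $Q\M Q$ converge in norm to the identity. So $\alpha_s$ is bounded below there for small $s$.
\end{proof}

\begin{proposition}\label{abel}
Let $\phi$ be a $CP$-semigroup and $E\in\B(H)$ a nonzero projection. Let $\cC\subseteq E\B(H)E$ be an abelian von Neumann algebra on $EH$ of uniform multiplicity $n<\infty$. If $\cC\subseteq\D$, then the strong closure of $\A$ contains $E\B(H)E$.
\end{proposition}

\begin{proof}
Identify $EH$ with $L^2(\Omega,\mu;\CC^n)$, where $\mu$ is a probability measure, and $\cC$ with $L^\infty(\Omega,\mu)$. The map $\beta_s(X)=E\alpha_s(X)E$ is a normal completely positive contraction of $\B(EH)$. Hence
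\[
\beta_s(X)=V_s^*(X\otimes\one)V_s
\]
for some contraction $V_s:EH\to EH\otimes\ell^2$. We show that on a large subset of $\Omega$, $V_s$ is close in norm to an operator of the form $\xi\mapsto\xi\otimes\zeta$.

By Lemma \ref{dom} and uniform boundedness, there is a constant $c$ with $\|\phi_t(X)-X\|\le ct\|X\|$ for all $X\in\cC$. For a unitary $U\in\cC$ and a unit vector $\xi\in EH$,
\[
\|(U\otimes\one)V_s\xi-V_sU\xi\|^2\le2\operatorname{Re}\langle(U-\beta_s(U))\xi,U\xi\rangle\le2cs.
\]
The unitary group of $\cC$ is abelian and acts on the weakly closed convex hull of the operators $(U\otimes\one)V_sU^*$. By the Markov--Kakutani theorem this action has a fixed point $W_s$. Then $\|V_s-W_s\|\le\sqrt{2cs}$. Moreover $W_s$ intertwines the two actions of $\cC$, so it is a decomposable operator.

Let $\xi_1,\dots,\xi_n\in EH$ be the constant functions given by the standard basis of $\CC^n$, and put $T_i\xi=\langle\xi,\xi_1\rangle\xi_i$. There is a vector $\zeta_s\in\ell^2$ of norm at most $1$ such that $(T_i\otimes\one)V_s\xi_1=\xi_i\otimes\zeta_s$ for every $i$. As $s\to0$,
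\[
\langle\xi_i\otimes\zeta_s,V_s\xi_i\rangle=\langle\beta_s(T_i)\xi_1,\xi_i\rangle\to1 .
\]
Put $I_s\xi=\xi\otimes\zeta_s$. It follows that $\|\zeta_s\|\to1$ and $\|(V_s-I_s)\xi_i\|\to0$ for each $i$.

The operator $W_s-I_s$ is given by a measurable field of operators $g_s(x):\CC^n\to\CC^n\otimes\ell^2$, and
\[
\int_\Omega\|g_s(x)\|^2\,d\mu(x)\le\sum_{i=1}^n\|(W_s-I_s)\xi_i\|^2\to0 .
\]
Let $Q_s\in\cC$ be the indicator function of $\{x:\|g_s(x)\|\le\frac18\}$. Then $Q_s\to E$ strongly, and $\|(V_s-I_s)Q_s\|\le\frac14$ for small $s$.

For such $s$ and for $X\in Q_s\B(H)Q_s$, the relation $I_s^*(X\otimes\one)I_s=\|\zeta_s\|^2X$ gives
\[
\|\alpha_s(X)\|\ge\|Q_sV_s^*(X\otimes\one)V_sQ_s\|\ge\bigl(\|\zeta_s\|^2-\tfrac12\bigr)\|X\|.
\]
By Proposition \ref{corner}, $Q_s\B(H)Q_s\subseteq\A$ for all small $s$. Now let $s\to0$.
\end{proof}

The case $E=\one$, $n=1$ is the following criterion.

\begin{corollary}
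If the domain of the generator of a $CP$-semigroup contains a maximal abelian von Neumann subalgebra of $\B(H)$, then its domain algebra is strongly dense.
\end{corollary}

\section{The von Neumann algebras that occur}

Arveson \cite{Arv} exhibited domain algebras whose strong closures are $\B(H)$ and $\B(H_0)\oplus\CC$, where $H_0$ has codimension one. Another example with non-dense domain algebra is due to Fagnola \cite{Fag}. Holevo \cite[Theorem 2]{Hol} answered a question of Arveson by showing that $\A=\CC\one$ is possible. In this section we find all von Neumann algebras that are domain algebras, and all that are strong closures of domain algebras. Von Neumann algebras on $H$ are understood to contain $\one$.

\begin{theorem}\label{Cthm}
A von Neumann algebra $\N\subseteq\B(H)$ is the domain algebra of a $CP$-semigroup on $\B(H)$ if and only if the finite type {\rm I} summand of $\N'$ has dimension at most one.
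\end{theorem}

\begin{proof}
For $1\le n<\infty$ let $Z_n\N'$ be the type $\mathrm I_n$ summand of $\N'$, and put $Z=\sum_nZ_n$. The stated condition is $Z\N'=\CC Z$, or equivalently $Z\B(H)Z\subseteq\N$.

Suppose $\N=\A$. The algebra $Z\N$ is of type I, so $Z$ is an orthogonal sum of nonzero abelian projections of $\N$, each lying under some $Z_n$. Let $E\le Z_n$ be one of them. The commutant of the abelian algebra $E\N E$ on $EH$ is $E\N'$, which is of type $\mathrm I_n$. So $E\N E$ has uniform multiplicity $n$, and Proposition \ref{abel} gives $E\B(H)E\subseteq\N$. Since $E$ is abelian, it has rank one.

Thus $Z$ is an increasing limit of finite rank projections $Q\in\N\subseteq\D$. By Proposition \ref{corner}, $Q\B(H)Q\subseteq\N$ for each of them. Hence $Z\B(H)Z\subseteq\N$.

Conversely, suppose $Z\B(H)Z\subseteq\N$. If $Z=\one$, take $\phi_t=\mathrm{id}$. Otherwise $(\one-Z)\N'$ is the direct sum of an algebra of type $\mathrm{II}_1$ and a properly infinite algebra, one of which may be absent. Repeated halving gives projections in $\N'$ with
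\begin{equation}\label{halve}
F_0\ge F_1\ge F_2\ge\cdots,\qquad F_{k+1}\sim F_k-F_{k+1},
\end{equation}
starting from $F_0=\one-Z$.

Put $P_k=F_k-F_{k+1}$ for $k\ge1$. Then $\one-Z$ is an orthogonal sum of $2^{k+1}$ projections equivalent to $P_k$ in $\N'$. Also $P_k$ is equivalent to a subprojection of $F_0-F_1$, which is orthogonal to $P=\sum_kP_k$. Hence \eqref{V} can be satisfied with $m_k=2^{k+1}$ and all $V_{kj}\in\N'$. Every $B\in\N$ then satisfies \eqref{comm}, and Proposition \ref{sand} gives a $CP$-semigroup with $\A=\N$.
\end{proof}

Taking a representation of infinite multiplicity, we obtain:

\begin{corollary}
Every von Neumann algebra with separable predual is isomorphic to the domain algebra of a $CP$-semigroup.
\end{corollary}

To describe the strong closures we need to single out a finite-dimensional summand of $\N$.

\begin{definition}
For an integer $n\ge0$, let $R_n$ be the central projection such that $(\one-R_n)\N$ is the sum of the summands of $\N$ of types $\mathrm I_1,\dots,\mathrm I_n$. In particular $R_0=\one$. Let $d$ be the least $n$ for which $R_n\N$ is finite-dimensional (possibly zero), and put $R=R_d$. If there is no such $n$, put $d=\infty$ and $R=0$. We call $R\N$ the \emph{rigid summand} of $\N$.
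\end{definition}

As an algebra of operators on $RH$, the rigid summand has the form
\begin{equation}\label{rigid}
R\N=\bigoplus_{i=1}^l M_{d_i}\otimes\one_{\nu_i},\qquad 0\le l<\infty,\quad d<d_i<\infty,\quad 1\le\nu_i\le\infty .
\end{equation}

\begin{theorem}\label{Dthm}
A von Neumann algebra $\N\subseteq\B(H)$ is the strong closure of the domain algebra of a $CP$-semigroup on $\B(H)$ if and only if the multiplicities $\nu_i$ in \eqref{rigid} are all infinite, with the possible exception of a single one that equals $1$.
\end{theorem}

For the rest of the paper, $Z$ denotes the sum of the units of those summands in \eqref{rigid} for which $\nu_i<\infty$. It is a central projection of finite rank, and the condition of the theorem says that $Z\B(H)Z\subseteq\N$. The proof uses the following lemma, which holds for every $\N$.

\begin{lemma}\label{dense}
There are self-adjoint operators $B_1,B_2,\dots\in\N$, with strongly dense span in $\N$, such that $(\one-Z)T=0$ for every compact operator $T\in C^*(\one,B_1,B_2,\dots)$.
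\end{lemma}

\begin{proof}
Write $\|\cdot\|_e$ for the essential norm. The algebra $(R-Z)\N$ contains no nonzero compact operator, so
\begin{equation}\label{ess}
\|(R-Z)T\|=\|(R-Z)T\|_e\le\|T\|_e,\qquad T\in\N.
\end{equation}
This settles the case $d=0$, in which $R=\one$. Assume $d\ge1$.

Consider all finitely supported sequences $y=(y_1,y_2,\dots)$ of self-adjoint contractive matrices with entries in $\mathbb Q+i\mathbb Q$, of a common finite size at most $d$. List them as $y^{(1)},y^{(2)},\dots$, with each one occurring infinitely often, and let $n_k$ be the size of $y^{(k)}$.

We claim that there are injective $*$-homomorphisms $\iota_k:M_{n_k}\to\N$ for which the projections $E_k=\iota_k(\one)$ are mutually orthogonal. There are three cases.
\begin{itemize}
\item If $d<\infty$, the type $\mathrm I_d$ summand of $\N$ is infinite-dimensional, by minimality of $d$. So it contains infinitely many mutually orthogonal copies of $M_d$.
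\item If $d=\infty$ and $\N$ has nonzero summands of type $\mathrm I_n$ for infinitely many finite $n$, use a different one, with $n\ge n_k$, for each $k$.
\item In the remaining case $\N$ has a nonzero summand with no finite type I part. Form projections as in \eqref{halve} in that summand. Each $F_k-F_{k+1}$ is nonzero and is a sum of $2^{n_k}$ equivalent projections, so its corner contains a copy of $M_{n_k}$.
\end{itemize}

Take a countable strongly dense subset of the self-adjoint contractions of $\N$, and list it as $A_1,A_2,\dots$, with each element occurring infinitely often. Put $Q_j=\one-\sum_{k\ge j}E_k$ and
\[
B_j=Q_jA_jQ_j+\sum_{k\ge j}\iota_k\bigl(y^{(k)}_j\bigr).
\]
These are self-adjoint contractions in $\N$. Since $Q_j\to\one$ strongly, each $A_i$ is the strong limit of a subsequence of $(B_j)$. So the span of the $B_j$ is strongly dense.

Let $p$ be a polynomial in $m$ noncommuting variables, and put $T=p(B_1,\dots,B_m)$. Let $\|p\|_d$ be the supremum of $\|p(y_1,\dots,y_m)\|$ over self-adjoint contractive matrices of a common finite size at most $d$. For $k\ge m$ the projection $E_k$ commutes with $B_1,\dots,B_m$, and
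\[
TE_k=\iota_k\bigl(p(y_1^{(k)},\dots,y_m^{(k)})\bigr).
\]
Since $E_k\to0$ strongly, it follows that $\|T\|_e\ge\limsup_k\|TE_k\|=\|p\|_d$.

On the other hand, $\|(\one-R)T\|\le\|p\|_d$. For $d<\infty$ this holds because the irreducible representations of $(\one-R)\N$ have dimension at most $d$. For $d=\infty$ it follows by compressing the $B_j$ to finite-dimensional subspaces and passing to the strong limit.

Together with \eqref{ess}, these estimates give $\|(\one-Z)T\|\le\|T\|_e$. By continuity this holds for all $T\in C^*(\one,B_1,B_2,\dots)$, and the lemma follows.
\end{proof}

We also use two classical results.
\begin{itemize}
\item (Amitsur and Levitzki \cite{AL}.) The standard polynomial
\[
s_{2d}=\sum_\sigma\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2d)}
\]
vanishes identically on $M_n$ if and only if $n\le d$.
\item (Voiculescu \cite{Voi}.) Let $\cC\subseteq\B(H)$ be a separable $C^*$-algebra containing $\one$. Let $\pi$ be a unital representation of $\cC$ on a separable space $H'$ which annihilates the compact operators in $\cC$. Then there is a unitary $U:H\oplus H'\to H$ such that $BU-U(B\oplus\pi(B))$ is compact for every $B\in\cC$.
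\end{itemize}

\begin{proof}[Proof of Theorem \ref{Dthm}]
Suppose that $\N$ is the strong closure of a domain algebra $\A$. We claim that $R\N\subseteq\A$. The space $R\A$ is dense in the finite-dimensional space $R\N$, so $R\A=R\N$. This proves the claim when $d=0$, and there is nothing to prove when $d=\infty$.

For $1\le d<\infty$, let $\mathcal I$ be the ideal of $\A$ generated by the values of $s_{2d}$ on $\A$. Since $s_{2d}$ vanishes on $(\one-R)\N$, we have $\mathcal I=R\mathcal I$. But $R\mathcal I$ is the ideal of $R\A=R\N$ generated by the values of $s_{2d}$ on that algebra. This is all of $R\N$, because every $d_i$ exceeds $d$. The claim follows.

In particular the finite rank projection $Z$ lies in $\D$. By Proposition \ref{corner}, $Z\B(H)Z\subseteq\A\subseteq\N$.

Conversely, suppose $Z\B(H)Z\subseteq\N$. If $Z=\one$, take $\phi_t=\mathrm{id}$. Otherwise let $\cC=C^*(\one,B_1,B_2,\dots)$ be as in Lemma \ref{dense}. Let $\pi$ be the direct sum of countably infinitely many copies of the restriction of $\cC$ to $(\one-Z)H$. By the lemma, Voiculescu's theorem applies to $\pi$ and provides a unitary $U$.

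Restrict $U$ to the $i$th copy of $(\one-Z)H$, and extend the result by zero on $ZH$. This gives operators $S_i\in\B(H)$ with mutually orthogonal ranges and $S_i^*S_i=\one-Z$. Compactness of $BU-U(B\oplus\pi(B))$ implies that $\|[B,S_i]\|\to0$ for every $B\in\cC$. After passing to a subsequence we may assume that
\[
\|[B_j,S_i]\|\le2^{-9i}\qquad\text{for }j\le i.
\]
The same bound holds for $S_i^*$, since $B_j$ is self-adjoint. Put
\[
m_k=1,\qquad P_k=S_{2k}S_{2k}^*,\qquad V_{k1}=S_{2k}^*,\qquad V_{k0}=S_{2k+1}S_{2k}^*.
\]
Then \eqref{V} holds, and every $B_j$ satisfies \eqref{comm}. Proposition \ref{sand} gives a $CP$-semigroup with $\{B_1,B_2,\dots\}\subseteq\A\subseteq\N$. Since $\A$ is a linear space, its strong closure is $\N$.
\end{proof}

\begin{corollary}
Every von Neumann algebra on $H$ with no nonzero central projection of finite rank is the strong closure of a domain algebra. So is every infinite-dimensional abelian von Neumann algebra on $H$.
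\end{corollary}

\begin{proof}
In the first case $Z=0$. In the second, $d=1$ and $R=0$.
\end{proof}

\begin{remarks}
Let $H$ be infinite-dimensional. By Theorem \ref{Cthm}, every factor of type II or III on $H$ is a domain algebra. So is $\CC\one$, which recovers Holevo's answer to Arveson's question. A maximal abelian algebra, like Arveson's algebra $\B(H_0)\oplus\CC$, is the closure of a domain algebra but is never equal to one.

The obstruction in Theorem \ref{Dthm} does arise. The algebra $\CC\one_H\oplus\CC\oplus\CC$ on $H\oplus\CC^2$ is not the closure of any domain algebra. With $L^\infty[0,1]$ acting on $L^2[0,1]$, the algebra $L^\infty[0,1]\oplus\CC\oplus\CC$ is such a closure, while $L^\infty[0,1]\oplus M_2\oplus M_2$, acting on $L^2[0,1]\oplus\CC^4$, is not.
\end{remarks}

\end{document}
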